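\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ud}{\underline{\delta}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem*{terminology}{Terminology}
\newtheorem*{subject}{2020 Mathematics Subject Classification}
\newtheorem*{keywords}{Keywords}

\title{Sharp existence theorems for pencils on real curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every real Petri curve of genus $g$ with real points is a covering of $\PP^1$ with arbitrarily prescribed topological degrees $\delta_i$, in each degree $k\geq \sum\delta_i+g/2+O(\log g)$ of the right parity. The term $g/2$ is optimal for every topological type. We also determine exactly, for every topological type, the least degree in which all real curves have a moving totally real divisor.
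\end{abstract}

\begin{subject}
14H51; 14P25; 55N22
\end{subject}

\begin{keywords}
real curve, pencil, topological degree, Brill--Noether theory, totally real divisor, complex cobordism
\end{keywords}

\section*{Introduction}

This paper is about the real pencils that a real curve is forced to have by its topological type. A covering $f:X\to\PP^1$ defined over $\R$ has a degree $k$, and a topological degree $\delta_i\geq0$ on each of the components $C_1,\dots,C_s$ of $X(\R)$. We put $|\ud|=\sum\delta_i$.

Coppens and Huisman \cite{CH} show that, for $k\geq 3$, all values of these invariants that obey the obvious restrictions occur on some curve. Refining a theorem of Chaudhary \cite{Ch}, they also show that in the Brill--Noether range $k\geq g/2+1$ these values occur on a non-empty open subset of the moduli space. Unlike over $\C$, this subset need not be dense, as one sees already in genus 4 \cite{GH}. So these results do not tell us which coverings a given curve has, even if its complexification is general. This problem is illustrated in \cite[Section 3]{CH} by a series of examples.

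Some theorems do hold on all curves of a given type. If $X(\R)$ separates $X(\C)$, there is a covering with $k=|\ud|$ by Ahlfors \cite{Ah}. One can take $k\leq(g+1+s)/2$ by Gabard \cite{Ga}, and this is sharp by Coppens \cite{Co}. The topological degrees of such coverings are studied in \cite{KS,MO}. Coppens and Martens \cite{CM} construct pencils of degree $g$ and $g+1$ with assigned behaviour on the real components. They also find real pencils of degree at most $g/2+1$ when $g+2$ is a power of 2.

Our main result is a Brill--Noether existence theorem with prescribed topological degrees. Put
\[
\beta(g)=\frac{g+5}{2}+12\log_2(g+2).
\]
We show that \emph{every} real curve of genus $g$ with real points has a covering with $k+|\ud|\leq\beta(g)$ (Theorem \ref{every}). We deduce that every real Petri curve has a covering of degree $k$ with any given topological degrees, provided
\[
k\equiv|\ud|\pmod 2\qquad\text{and}\qquad k\geq|\ud|+\beta(g)
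\]
(Theorem \ref{main}). These curves form an open and dense subset of the moduli space. The bound does not depend on $s$, although there may be $g+1$ topological degrees to control.

Conversely, let $t$ be the number of non-zero $\delta_i$, and assume that the type is non-separating or that some $\delta_i$ is zero. Then such a statement requires $k\geq|\ud|+(g-t)/2+1$ (Theorem \ref{sharp}). In these cases the threshold is therefore $|\ud|+g/2+O(t+\log g)$. Thus existence on some open set is governed by the Brill--Noether number of $k$, while existence on a dense set is governed, up to this error, by the Brill--Noether number of $k-|\ud|$. We do not determine the error term.

Instead of the topological degrees one can prescribe that some fibre consists of real points. For this problem we get an exact answer (Theorem \ref{totreal}). Among the curves of genus $g$ with $s\geq1$ real components, the least degree of such a covering has maximum
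\[
\max\Big\{\Big\lceil\frac{2g+2}{3}\Big\rceil,\ 2\Big\lceil\frac{g+1-s}{2}\Big\rceil\Big\}
\qquad\text{or}\qquad
\min\Big\{\Big\lceil\frac{2g+2}{3}\Big\rceil,\ \frac{g+1+s}{2}\Big\},
\]
according as the curves are non-separating or separating. This is a counterpart of the theorems of Gabard and Coppens that covers all topological types with real points.

As in the work of Ahlfors and Gabard, we look for principal divisors of the form $E-\overline E$. The class of $P-\overline P$ vanishes for real $P$. This allows us to cut $X(\C)$ along $X(\R)$, to shrink the boundary circles to points, and to look for $E$ on the resulting curve without real points. The topological degrees then appear as multiplicities at the new points, so no equations are spent on them. The divisor $E$ comes from a theorem of Borsuk--Ulam type. Its proof follows the method that Astey \cite{As} and Davis \cite{Da} used for immersions of projective spaces.

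Section 1 contains two constructions, and Section 2 the topological theorem. In Section 3 we prove the existence of coverings with prescribed topological degrees, and in Section 4 the lower bound. Section 5 treats totally real fibres.

\begin{terminology}
We use the notation of \cite{CH}. A real curve $X$ is smooth and projective over $\R$, and $X(\C)$ is connected unless we say otherwise. A bar denotes conjugation. The \emph{topological type} of $X$ is $(g,s,a)$, where $a=0$ if $X(\R)$ separates $X(\C)$ and $a=1$ otherwise. The surface $X(\C)/\mathrm{conj}$ is orientable exactly when $a=0$. We only consider types that occur.

A \emph{covering} is a non-constant real rational function $f$. If the components $C_i$ are oriented, then $f|_{C_i}:C_i\to\PP^1(\R)$ has a \emph{signed degree}. Its absolute value is the \emph{topological degree} $\delta_i(f)$. One has $\deg f\equiv|\ud(f)|\pmod 2$. A divisor is \emph{totally real} if its support lies in $X(\R)$.

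We call $X$ a \emph{Petri curve} if $H^0(L)\otimes H^0(K\otimes L^{-1})\to H^0(K)$ is injective for all line bundles $L$ on $X_\C$. By Gieseker \cite{Gi} this is a non-empty Zariski open condition. Hence it holds on an open dense subset of the moduli space $M_{g/\R}(g,s,a)$. We only use the following consequence of the base point free pencil trick: $H^0(K-2D)=0$ for each fibre $D$ of a non-constant map $X_\C\to\PP^1_\C$.

We write $Y^{(d)}$ for a symmetric product. Its tangent space at $D$ is the space $H^0(\mathcal O_D(D))$ of principal parts with poles bounded by $D$. The number of ones in the binary expansion of $B$ is $\alpha(B)$.
\end{terminology}

\section{Constructions}

\subsection{Construction I: adding a real pole}

\begin{lemma}\label{pole}
Let $f$ be a covering of degree $k$ on a Petri curve $X$, and fix a component $C_i$ and a sign. There is a covering of degree $k+1$ whose signed degree on $C_i$ is that of $f$ changed by $\pm1$, according to this sign, and whose other signed degrees are those of $f$.
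\end{lemma}

\begin{proof}
We may assume that the pole divisor $D$ of $f$ is reduced. Pairing by residues maps the manifold of real principal parts with $k$ simple poles to $H^0(X,K)^*$. The zeros of this map are the principal parts of real functions. A form that annihilates the image of its differential at $f$ vanishes on $2D$, so it is zero. Thus the map is a submersion at $f$.

Add a simple pole at a new point of $C_i$, with a small real residue of either sign. By the implicit function theorem its contribution is cancelled by a small change of the old poles and residues. This gives a covering of degree $k+1$. Its signed degrees are read off from the signs of the residues at the real poles, and the old signs have not changed.
\end{proof}

\subsection{Construction II: small real components}

Let $Y$ be a real curve, where we allow $Y(\C)$ to consist of two conjugate components. Let $Y'$ be a component of $Y(\C)$. Take points $P_1,\dots,P_m\in Y'$ with coordinate discs $|z_i|\leq1$ centred at them, such that these discs and their conjugates are disjoint. For small $\varepsilon_i>0$ remove the discs $|z_i|<\varepsilon_i$ and their conjugates, and glue each boundary point to its conjugate.

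We obtain a real curve $X_\varepsilon$ of genus $m+1-\chi(\mathcal O_Y)$ with $m$ new real components $C_i=\{|z_i|=\varepsilon_i\}$. Its quotient by conjugation is that of $Y(\C)$ with $m$ discs removed. The coordinate $z_i$ extends to an annulus $A_i=\{\varepsilon_i^2\leq|z_i|\leq1\}$, on which conjugation is $z_i\mapsto\varepsilon_i^2/\overline{z_i}$.

As $\varepsilon\to0$, the curve $X_\varepsilon$ tends to the nodal curve $X_0$ obtained by identifying each $P_i$ with $\overline{P_i}$. Degenerations of this kind are also used in \cite{BKP}. More generally, by a \emph{smoothing} of $X_0$ we mean a smooth real fibre of its versal deformation in which each node has become a real component. If $g\geq 2$, the smoothings in any neighbourhood of $X_0$ contain an open subset of the moduli space.

\begin{lemma}\label{limit}
Let $X_\nu$ be smoothings tending to $X_0$, and let $f_\nu$ be coverings on $X_\nu$ of bounded degree. After passing to a subsequence and composing $f_\nu$ with real affine maps, there are $c_\nu\in\R$ such that $f_\nu-ic_\nu$ converges to a non-constant meromorphic function $f_0$ on $Y'$. The convergence is locally uniform away from the nodes and the finitely many limits of poles. If $Y(\C)$ is connected, one can take $c_\nu=0$, and then $f_0$ is real.
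\end{lemma}

\begin{proof}
We work in local holomorphic trivializations of the family away from the nodes. We may assume that the poles converge. Take a small closed disc $\Delta\subset Y'$ that avoids their limits and the nodes. Normalize so that $f_\nu-ic_\nu$ vanishes at the centre of $\Delta$ and has maximal modulus 1 on $\Delta$.

We may assume that the fibres over $0$ and $1$ converge too. By Montel's theorem a subsequence converges outside a finite set. The limit $f_0$ is bounded on $\Delta$, so it is not identically $\infty$. By the maximum principle the convergence extends to all points other than nodes and limits of poles. In particular it is uniform on $\Delta$, so $f_0$ is not constant. It takes each value a bounded number of times, so it is meromorphic on $Y'$.

If $Y'=Y(\C)$, comparing the values at two general conjugate points shows that $c_\nu$ converges. Hence $f_\nu$ itself converges.
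\end{proof}

\section{A theorem of Borsuk--Ulam type}

Let $T=(S^1\times S^1)^h$. Let $H_j$ be the pull-back to $T$ of a complex line bundle of degree one on the $j$-th factor. For integers $N\geq n\geq1$ put
\[
V=H_1\oplus\dots\oplus H_h\oplus\C^{N-n},\qquad
S=T\times S(\C^N)\times S(\C^N\oplus\C^h),
\]
where $S(\cdot)$ is the unit sphere. The group $\{\pm1\}^2$ acts freely on $S$ by
\[
(\epsilon_1,\epsilon_2)\cdot(\theta,u,v,w)=(\theta,\epsilon_1u,\epsilon_2v,\epsilon_1\epsilon_2w).
\]
A map on $S$ has \emph{weight} $\epsilon_1$, $\epsilon_2$ or $\epsilon_1\epsilon_2$ if the action multiplies it by this sign.

\begin{theorem}\label{BU}
Let $B>0$ be divisible by a power of two $q>2\alpha(B)$. Let $n=B+2\alpha(B)+1$ and $h\leq\kappa\leq2B$. Let $\Phi_1,\Phi_2:S\to V$ be continuous maps over $T$ of weights $\epsilon_1$ and $\epsilon_2$, and let $\Phi_3:S\to\C^\kappa$ be continuous of weight $\epsilon_1\epsilon_2$. Then $\Phi_1,\Phi_2,\Phi_3$ have a common zero.
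\end{theorem}

We detect the obstruction in a ring of Drinfeld level structures \cite{Dr}, which is easy to describe directly.

\begin{lemma}\label{ring}
There is a complete regular local ring $\Lambda$ of dimension two, with residue field $\mathbb F_2$ and maximal ideal $(x,y)$, and a formal group law $F$ over $\Lambda$ with the following properties. The elements $x,y$ are zeros of $[2]_F(Z)/Z$, and up to units
\[
x+_Fy=x-y,\qquad 2=xy(x-y).
\]
For $B$ and $n$ as in Theorem \ref{BU}, one has $(x-y)^{2B}\notin(x^n,y^n)$.
\end{lemma}

\begin{proof}
Take the Lubin--Tate law of height two over $R=\mathbb Z_2[[u]]$ \cite{LT}. It satisfies $[2](Z)\equiv uZ^2$ modulo $(2,Z^3)$ and $[2](Z)\equiv Z^4$ modulo $(2,u,Z^5)$. By Weierstrass preparation, $[2](Z)/Z$ is a unit times $Z^3+c_1Z^2+c_2Z+c_3$ with $c_j\in(2,u)$. The constant and linear terms show that $c_3$ is a unit times 2 and that $(c_2,c_3)=(2,u)$.

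Let $\Lambda$ be the splitting algebra of this cubic, with roots $x,y,z$. It is local and free of rank 6 over $R$. We have $(2,u)\subset(x,y,z)^2$ and $x+y+z=-c_1$, so its maximal ideal is $(x,y)$. Hence $\Lambda$ is regular, with graded ring $\mathbb F_2[x,y]$, and in particular it is a domain.

The element $x+_Fy$ is a zero of $[2]$ different from $0,x,y$, so it equals $z$. It also equals $x-_Fy$, which is a unit times $x-y$. Since $c_3=-xyz$, the formula for 2 follows.

Write $\alpha=\alpha(B)$. Modulo $(x^n,y^n)$, the element $(x-y)^{2B}$ equals
\[
r=\sum_{|j|\leq2\alpha}\pm\binom{2B}{B+j}x^{B+j}y^{B-j}.
\]
The binomial coefficient has 2-adic valuation $\alpha(B+j)+\alpha(B-j)-\alpha$. For $j=0$ this is $\alpha$. For $0<j<q$ we have $\alpha(B+j)\geq\alpha+1$ and $\alpha(B-j)=\alpha(B-q)+\alpha(q-j)\geq\alpha$. So the valuation exceeds $\alpha$ in all the other terms of $r$.

The initial form of $r$ is therefore $(xy)^{B+\alpha}(x+y)^\alpha$. It contains the monomial $x^{B+2\alpha}y^{B+\alpha}$, whose exponents are less than $n$. Since $x^n,y^n$ is a regular sequence in $\mathbb F_2[x,y]$, it generates the initial ideal of $(x^n,y^n)\subset\Lambda$. Hence $r\notin(x^n,y^n)$.
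\end{proof}

We recall two facts on complex bordism \cite{CF,La}; see also \cite{JW}. Let $[2](Z)/Z=\sum a_lZ^l$ for the universal formal group law, and let $x$ be the Euler class of the complexified tautological line bundle on $\R P^\infty$.
\begin{itemize}
\item The $MU_*$-module $M=\widetilde{MU}_*(\R P^\infty)$ has generators $b_j=[\R P^{2j-1}]$ for $j\geq1$, and defining relations $\sum_{l<j}a_lb_{j-l}=0$. One has $x\cap b_j=b_{j-1}$, with $b_0=0$.
\item The product map $M\otimes_{MU_*}M\to MU_*(\R P^\infty\times\R P^\infty)$ is injective.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{BU}]
Let $Q=S/\{\pm1\}^2$, and let $L_1,L_2$ be the real line bundles on $Q$ associated with $\epsilon_1,\epsilon_2$. The tangent bundle of $Q$ is stably
\[
(L_1\otimes\C^N)\oplus(L_2\otimes\C^N)\oplus(L_1L_2\otimes\C^h),
\]
so $Q$ is a closed stably complex manifold. Let $x,y$ be the Euler classes of $L_1\otimes\C$ and $L_2\otimes\C$ in complex cobordism. If there is no common zero, then
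\[
e(L_1\otimes V)\,e(L_2\otimes V)\,(x+_Fy)^\kappa=0 .
\]
The class $(x+_Fy)^h$ is dual to the submanifold $\{w=0\}=T\times\R P^{2N-1}\times\R P^{2N-1}$. The classes $\sigma_j=e(H_j)$ have square zero. So, with $\psi(x)=\partial_2F(x,0)=1+\cdots$, we have
\[
e(L_1\otimes V)=x^{N-n}\prod_{j=1}^h\big(x+\sigma_j\psi(x)\big),
\]
and similarly for $L_2$. Integration over the $j$-th factor of $T$ sends $1$ to $0$ and $\sigma_j$ to $1$. Capping with $[Q]$ and pushing forward to $\R P^\infty\times\R P^\infty$ gives
\begin{equation}\label{obstruction}
(x+_Fy)^{\kappa-h}\big(x\psi(y)+y\psi(x)\big)^h(xy)^{N-n}\cap(b_N\otimes b_N)=0 .
\end{equation}
By the second fact this holds in $M\otimes_{MU_*}M$.

The law of Lemma \ref{ring} makes $\Lambda$ an $MU_*$-algebra. By the first fact, $b_j\otimes b_l\mapsto x^{-j}y^{-l}$ defines a homomorphism
\[
M\otimes_{MU_*}M\longrightarrow\Lambda[(xy)^{-1}]\big/\big(\Lambda[x^{-1}]+\Lambda[y^{-1}]\big).
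\]
It turns cap products with $x,y$ into multiplication by $x,y\in\Lambda$.

In $\Lambda$ the element $x\psi(y)+y\psi(x)$ is congruent to $2x\psi(x)$, hence to $0$, modulo $x-y$. Its initial form is $x+y$, so it is a unit times $x-y$. Thus \eqref{obstruction} says that the class of $(x-y)^\kappa(xy)^{-n}$ is zero. Since $x,y$ is a regular sequence, this means $(x-y)^\kappa\in(x^n,y^n)$. As $\kappa\leq2B$, this contradicts Lemma \ref{ring}.
\end{proof}

\section{Existence of pencils with prescribed topological degrees}

\begin{theorem}\label{every}
Every real curve $X$ of genus $g$ with $X(\R)\neq\emptyset$ has a covering $f$ with $\deg f+|\ud(f)|\leq\beta(g)$.
\end{theorem}

The proof takes up Sections \ref{aux}--\ref{end}. First we fix the numbers. Put $\ell=\log_2(g+2)$ and $\kappa=\lceil g/2\rceil+1$. Let $q$ be the power of two with $2\ell<q\leq4\ell$, and let $B$ be the least multiple of $q$ with $2B\geq\kappa$. Then $B/q\leq g+1$, so $\alpha(B)=\alpha(B/q)\leq\ell<q/2$. For $n=B+2\alpha(B)+1$ we get
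\[
2n\leq(\kappa-1+2q)+4\ell+2\leq\beta(g).
\]
We are going to find $f$ with $\deg f+|\ud(f)|\leq2n$.

\subsection{An auxiliary curve without real points}\label{aux}

The surface $X(\C)\setminus X(\R)$ has two ends along each $C_i$. Compactify them by points $P_i$ and $\overline{P_i}$. We get a closed oriented surface with an orientation reversing involution that has no fixed points. Choose any complex structure on it for which the involution is antiholomorphic. This defines a real curve $Y$ with $Y(\R)=\emptyset$ and $\chi(\mathcal O_Y)=1-g+s$. We identify $Y(\C)\setminus\bigcup\{P_i,\overline{P_i}\}$ with $X(\C)\setminus X(\R)$ as smooth surfaces. The two complex structures are unrelated.

If $a=0$, then $Y(\C)$ has two conjugate components of genus $h=(g+1-s)/2$. If $a=1$, then $Y(\C)$ is connected of genus $g-s$ and its quotient has $g-s+1$ crosscaps. In that case we put $h=\lfloor(g-s)/2\rfloor$.

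In both cases the quotient contains a compact orientable surface of genus $h$ with one boundary circle. It lifts to a surface $\Sigma\subset Y(\C)$ disjoint from its conjugate $\overline\Sigma$. Also $h\leq\kappa$ and
\begin{equation}\label{h}
g-s-1\leq2h\leq\dim_\R H^1(Y,\mathcal O_Y).
\end{equation}

\subsection{Odd maps on the tangent bundle of $Y^{(2n)}(\R)$}

\begin{proposition}\label{odd}
Let $J$ be a continuous map from the space of non-zero tangent vectors of $Y^{(2n)}(\R)$ to $\R^g$, with $J(-\xi)=-J(\xi)$. Then $J$ has a zero.
\end{proposition}

\begin{proof}
\emph{A family of divisors.} Fix $\nu>\max(n,2h)$. Take loops $\gamma_1,\dots,\gamma_{2h}$ in the interior of $\Sigma$ that form a symplectic basis of its homology, and an interior point $P$. For $\theta\in T$ put
\[
G_\theta=\gamma_1(\theta_1)+\dots+\gamma_{2h}(\theta_{2h})+(\nu-2h)P .
\]
The spaces $U_\theta=H^0(\mathcal O_{G_\theta}(G_\theta))$ form a complex vector bundle $U$ of rank $\nu$ on $T$. It is the pull-back of the tangent bundle of $\widehat\Sigma^{(\nu)}$, where $\widehat\Sigma$ is a closed Riemann surface obtained by gluing a disc to $\Sigma$.

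By Macdonald \cite{Ma}, this tangent bundle has total Chern class
\[
(1+\eta)^{\nu-2h+1}\prod_{j=1}^h(1+\eta-\sigma_j).
\]
Here $\eta$ is dual to the set of divisors through a given point, and $\sigma_j$ is the product of the $j$-th pair of classes of degree one. Taking that point in the disc, we see that $\eta$ pulls back to zero on $T$. The class $\sigma_j$ pulls back to $c_1(H_j)$. So $U\oplus\bigoplus H_j$ has trivial Chern classes. It is therefore stably trivial, because $K(T)$ is torsion free. For large $N$ we can thus write
\[
\C^N=U\oplus U',\qquad V=U'\oplus\C^{\nu-n+h},
\]
with $V$ as in Section 2.

Choose an effective real divisor $D_0$ of degree $2(\nu-n)$ disjoint from $\Sigma\cup\overline\Sigma$. The real vector space $H^0(Y,K+D_0)^*$ has dimension $2(\nu-n)+g-s-1$. By \eqref{h} we can embed it in $\C^{\nu-n+h}$. For a real principal part $\pi$ supported away from $D_0$, let $\rho(\pi)\in\C^{\nu-n+h}$ be its residue pairing with $H^0(Y,K+D_0)$. By Serre duality, $\rho(\pi)=0$ if and only if $\pi$ is the principal part of a real function vanishing on $D_0$. This function is unique and depends continuously on $\pi$. We regard an element of $U_\theta$ as a real principal part by adding its conjugate.

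For $u=(u_0,u')\in U_\theta\oplus U'_\theta$ put
\[
\Phi_1(\theta,u)=(u',\rho(u_0))\in V_\theta .
\]
At a zero of $\Phi_1$, the vector $u$ is the principal part of a non-zero real function $\tilde u$ vanishing on $D_0$. It defines a divisor
\[
D=\dv(\tilde u)+G_\theta+\overline{G_\theta}-D_0\in Y^{(2n)}(\R).
\]

\emph{A family of tangent vectors.} By \eqref{h} there is a $2h$-dimensional space $W$ of real principal parts that injects into $H^1(Y,\mathcal O_Y)$. We take it supported on a finite set $A$ disjoint from $\Sigma\cup\overline\Sigma\cup D_0$. We identify $W$ with $\C^h$, and we represent its elements linearly by germs of meromorphic functions along $A$.

At a zero $(\theta,u)$ of $\Phi_1$, let $\mu(\theta,u)(w)$ be the value of $\rho$ on the principal part of $\tilde uw$ along $A$. This is $\R$-linear in $w\in W$ and odd in $u$. By Tietze's theorem and averaging, $\mu$ extends with these properties to $T\times S(\C^N)$. For $v=(v_0,v')$ put
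\[
\Phi_2(\theta,u,v,w)=\big(v',\ \rho(v_0)+\mu(\theta,u)(w)\big)\in V_\theta .
\]
The maps $\Phi_1,\Phi_2$ have weights $\epsilon_1,\epsilon_2$. Let $Z\subset S$ be the set on which $\Phi_1$, $\Phi_2$ and the Hermitian product $\langle v,u\rangle$ all vanish.

At a point of $Z$ there is a unique real function $\tilde v$ that vanishes on $D_0$, has the principal part $v$ along $G_\theta+\overline{G_\theta}$ and that of $\tilde uw$ along $A$, and has no other poles. Let $\xi$ be the principal part of $\tilde v/\tilde u$ minus $w$. Since $\tilde v-\tilde uw$ is regular along $A$, the poles of $\xi$ are bounded by $D$. So $\xi$ is a real tangent vector at $D$. It depends continuously on the point of $Z$. The group fixes $D$ and multiplies $\xi$ by $\epsilon_1\epsilon_2$.

We claim that $\xi\neq0$. Otherwise $w$ is the principal part of a global function, so $w=0$. Then $\tilde v/\tilde u$ is locally constant, so $v\in\C u$. Now $\langle v,u\rangle=0$ gives $v=0$. This is impossible, since $(v,w)$ is a unit vector.

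Extend $J(\xi)$ from $Z$ to a map $S\to\R^g\subset\C^{\kappa-1}$ of weight $\epsilon_1\epsilon_2$. Together with $\langle v,u\rangle$ it forms a map $\Phi_3:S\to\C^\kappa$. Theorem \ref{BU} gives a point of $Z$ with $J(\xi)=0$.
\end{proof}

\subsection{Return to the curve $X$}\label{end}

\begin{proof}[Proof of Theorem \ref{every}]
The map $P\mapsto[P-\overline P]$ sends $X(\C)$ to the identity component $\mathbb T$ of the anti-invariant subgroup of $\Pic^0(X)(\C)$. This is a real torus of dimension $g$. The map vanishes on $X(\R)$, so it induces a continuous map $Y(\C)\to\mathbb T$ that vanishes at all $P_i,\overline{P_i}$. Summing over points gives
\[
J:Y^{(2n)}(\C)\to\mathbb T,\qquad J(\overline E)=-J(E).
\]
A real divisor on $Y$ is a sum of conjugate pairs, so $J$ vanishes on $Y^{(2n)}(\R)$. Near this set, $J$ takes values in a small ball about $0$, which we regard as a ball in $\R^g$.

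Choose a Riemannian metric on $Y^{(2n)}(\C)$ that is invariant under conjugation, and a small $r>0$. To a non-zero real tangent vector $\xi$ at $D$ associate $E=\exp_D(ir\xi/|\xi|)$. Then $E\neq\overline E$, and $-\xi$ gives $\overline E$. By Proposition \ref{odd} there are therefore divisors $E\neq\overline E$ with $J(E)=0$ that lie arbitrarily close to real divisors $D$.

Take such an $E$. Let $E'$ be its part outside the points $P_i,\overline{P_i}$, regarded as a divisor on $X_\C$. The equation $J(E)=0$ says that
\[
E'-\overline{E'}=\dv(\varphi)
\]
for a non-zero rational function $\varphi$ on $X_\C$. We claim that the winding number of $\varphi$ along $C_i$ is
\begin{equation}\label{winding}
\pm\mult_{P_i}(E-\overline E).
\end{equation}

Join the points of $D$ to those of $E$ by arcs of small diameter in $Y(\C)$. Let these arcs meet the points $P_i,\overline{P_i}$ only at their ends, and there radially, so that they extend to arcs in $X(\C)$ ending on $C_i$. Let $\Gamma_0$ be the resulting chain in $X(\C)$, and put $\Gamma=\Gamma_0-\overline{\Gamma_0}$. Then $\partial\Gamma=\dv(\varphi)$.

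For a real holomorphic form $\omega$ on $X$ we have $\int_\Gamma\omega=2i\int_{\Gamma_0}\operatorname{Im}\omega$. The form $\operatorname{Im}\omega$ restricts to zero on $C_i$, so near $C_i$ it has a primitive that vanishes on $C_i$. Hence it has continuous local primitives on all of $Y(\C)$, and $\int_\Gamma\omega$ tends to zero with $r$. By Abel's theorem the functional $\int_\Gamma$ lies in the period lattice. So it is zero for small $r$.

The preimage under $\varphi$ of a general ray from $\infty$ to $0$ is another chain with boundary $\dv(\varphi)$ on which all holomorphic forms integrate to zero. (It is empty if $\varphi$ is constant.) The difference of the two chains is a cycle without periods, so it is null-homologous. Thus the winding number of $\varphi$ along $C_i$ is $\pm\Gamma\cdot C_i$. Without crossing $\dv(\varphi)$ we can move $C_i$ to a small circle about $P_i$. The intersection number of $\Gamma$ with that circle can be computed in $Y(\C)$, where $\Gamma$ has boundary $E-\overline E$. This proves \eqref{winding}.

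If $\varphi$ were constant, then $E'=\overline{E'}$, and \eqref{winding} would give $E=\overline E$. So $\varphi$ is not constant. The function $\varphi(P)\overline{\varphi(\overline P)}$ has no zeros or poles and is positive on $X(\R)$. After scaling $\varphi$ it equals 1. Then $f=i(1+\varphi)/(1-\varphi)$ is a covering, with
\[
\deg f\leq\deg E',\qquad \delta_i(f)=|\mult_{P_i}E-\mult_{\overline{P_i}}E| .
\]
Therefore $\deg f+|\ud(f)|\leq\deg E=2n$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a real Petri curve of genus $g$ with oriented real components $C_1,\dots,C_s$, where $s\geq1$. Let $\delta_1,\dots,\delta_s$ and $k$ be integers with
\[
k\equiv\sum\delta_i\pmod2,\qquad k\geq\sum|\delta_i|+\beta(g).
\]
Then $X$ has a covering of degree $k$ with signed degree $\delta_i$ on $C_i$ for all $i$.
\end{theorem}

\begin{proof}
Start with the covering $f$ of Theorem \ref{every}. Applying Lemma \ref{pole} $|\ud(f)|$ times gives a covering of even degree $k_0\leq\beta(g)$ with all topological degrees zero. A further $\sum|\delta_i|$ applications give the required signed degrees. The number $k-k_0-\sum|\delta_i|$ is even and non-negative. We apply the lemma that many more times on $C_1$, with alternating signs.
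\end{proof}

\begin{remark}
Some hypothesis on $X$ is needed in Theorem \ref{main}, since a hyperelliptic curve has no covering of odd degree $k\leq g$.
\end{remark}

\section{Real curves without pencils of given topological degrees}

\begin{theorem}\label{sharp}
Let $(g,s,a)$ be a topological type with $g\geq2$ and $s\geq1$. Let $\delta_1\geq\dots\geq\delta_s\geq0$, with exactly $t$ non-zero terms. Assume
\[
k<|\ud|-(1-a)\delta_s+\frac{g-t}{2}+1 .
\]
Then there is a non-empty open subset of $M_{g/\R}(g,s,a)$ whose curves, for a suitable numbering of their real components, have no covering $f$ of degree $k$ with $\delta_i(f)=\delta_i$ for all $i$. If $a=1$, this holds for every numbering.
\end{theorem}

\begin{proof}
If $a=1$, put $m=s$ and let $Y$ be a Petri curve of genus $\gamma=g-m$ without real points. If $a=0$, put $m=s-1$ and let $Y$ be a Petri curve of type $(\gamma,1,0)$, again with $\gamma=g-m$. In both cases $Y(\C)$ is connected, and Construction II produces curves of type $(g,s,a)$. We call the new components $C_1,\dots,C_m$, in any order.

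By the Petri condition, the maps $Y_\C\to\PP^1_\C$ of degree $d$, taken up to automorphisms of the target, depend on at most $2d-\gamma-2$ parameters. For each such map, the pairs of points with the same image form a curve in $Y_\C^2$. So a map of degree $d$ can identify $u$ general pairs of points only if
\begin{equation}\label{nodes}
2d\geq\gamma+u+2 .
\end{equation}
The pairs $(P,\overline P)$ are Zariski dense in $Y_\C^2$. We can therefore choose the $P_i$ such that \eqref{nodes} holds for every map of degree $d\leq k$ that identifies $u$ of the pairs $(P_i,\overline{P_i})$.

If the theorem fails, there are smoothings $X_\nu\to X_0$ with coverings $f_\nu$ of degree $k$ and topological degrees $\delta_i$. Let $f_0$ be the real limit given by Lemma \ref{limit}. Fix a general value $b\in\R$. For large $\nu$, the fibre $f_\nu^{-1}(b)$ has $\deg f_0$ points near $f_0^{-1}(b)$, and at least $\delta_i$ further points on $C_i$ for each $i\leq m$.

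Suppose that $i\leq m$, $\delta_i=0$ and $f_0(P_i)\notin\PP^1(\R)$. Consider the annulus around $C_i$ bounded by a small circle about $P_i$ and by its conjugate. For large $\nu$ its boundary is mapped into two discs disjoint from $\PP^1(\R)$. All values outside these discs are taken equally often on the annulus. This number is positive, because the annulus contains $C_i$. It is even, because $\delta_i$ is even. So the annulus contains at least two points of $f_\nu^{-1}(b)$.

Let $m_0\geq m-t$ be the number of $i\leq m$ with $\delta_i=0$. Suppose that $f_0(P_i)\in\PP^1(\R)$ for $u$ of them. Then $f_0$ identifies those $u$ pairs, and \eqref{nodes} gives
\[
k-\sum_{i\leq m}\delta_i\ \geq\ \deg f_0+2(m_0-u)\ \geq\ \frac{\gamma+m_0}{2}+1\ \geq\ \frac{g-t}{2}+1 .
\]
This contradicts the assumption on $k$.
\end{proof}

\section{Pencils with a totally real divisor}

\begin{definition}
The \emph{totally real gonality} of a real curve with real points is the least degree of a covering with a totally real fibre. Equivalently, it is the least degree of an effective totally real divisor $D$ with $h^0(D)\geq2$. Let $\tau(g,s,a)$ be its maximum over all curves of type $(g,s,a)$.
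\end{definition}

\begin{theorem}\label{totreal}
For every topological type with $s\geq1$,
\begin{align*}
\tau(g,s,1)&=\max\Big\{\Big\lceil\frac{2g+2}{3}\Big\rceil,\ 2\Big\lceil\frac{g+1-s}{2}\Big\rceil\Big\},\\
\tau(g,s,0)&=\min\Big\{\Big\lceil\frac{2g+2}{3}\Big\rceil,\ \frac{g+1+s}{2}\Big\}.
\end{align*}
\end{theorem}

For non-negative integers $\underline m=(m_1,\dots,m_s)$, put $|\underline m|=\sum m_i$, and let $e(\underline m)$ be the number of $m_i$ that are even and positive. The theorem rests on the inequality
\begin{equation}\label{dist}
|\underline m|+e(\underline m)\geq g+1 .
\end{equation}
The next argument is of the kind used for $k$-regular maps by Cohen and Handel \cite{CoH}.

\begin{proposition}\label{upper}
If \eqref{dist} holds, then every real curve of genus $g$ with $s$ real components has a totally real divisor $D$ with $m_i$ points on $C_i$ and $h^0(D)\geq2$.
\end{proposition}

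\begin{proof}
Identify $C_i$ with $\R/\mathbb Z$ and place $m_i$ equally spaced points on it. If $m_i$ is even and positive, rotate these points through $1/m_i$. This is a loop of divisors. The product of these loops is a torus of dimension $e=e(\underline m)$. On it the real principal parts form a vector bundle $U$ of rank $|\underline m|$.

The monodromy along each loop is a cyclic permutation of even length, which has determinant $-1$. So the total Stiefel--Whitney class of $U$ is $\prod_{j=1}^e(1+x_j)$, where the $x_j$ are the standard generators of the cohomology of the torus. This class is its own inverse, and it has a non-zero term of degree $e$.

If none of the divisors moves, the residue pairing embeds $U$ in the trivial bundle with fibre $H^0(X,K)^*$. The quotient has rank $g-|\underline m|$ and $w_e\neq0$. Hence $e\leq g-|\underline m|$, against \eqref{dist}.
\end{proof}

\begin{proposition}\label{lower}
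Fix a type $(g,s,a)$ with $s\geq1$ and an integer $k$. There is a curve of this type with the following property. If a covering of degree at most $k$ has only real poles, $m_i$ of them on $C_i$ counted with multiplicity, then either \eqref{dist} holds, or $a=0$ and $|\underline m|\geq(g+1+s)/2$.
\end{proposition}

\begin{proof}
If $a=1$, let $Y$ be a curve of genus $g-s$ without real points. If $a=0$, let $Y(\C)=Y'\sqcup\overline{Y'}$ with $Y'$ of genus $h=(g+1-s)/2$. Apply Construction II at general points $P_1,\dots,P_s\in Y'$, with
\[
\varepsilon_1=\nu^{-1},\qquad\varepsilon_2=\dots=\varepsilon_s=\nu^{-k-1}.
\]
Call the resulting curve $X_\nu$. Only finitely many $\underline m$ are involved. So it suffices to prove the conclusion for any $\underline m$ that is realized by coverings $f_\nu$ on infinitely many $X_\nu$. By Lemma \ref{limit} we may assume that $f_\nu-ic_\nu$ tends to a non-constant $f_0$ on $Y'$, with poles only at the preimages of the nodes.

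\emph{The poles of $f_0$.} Work on the annulus around $C_i$, and drop the indices $i$ and $\nu$. Let $\zeta_1,\dots,\zeta_m$ be the poles, so that $|\zeta_l|=\varepsilon$. Write
\[
p(z)=\prod_l(z-\zeta_l)=\sum_jp_jz^j,\qquad (f-ic)\,p=\sum_{j\in\mathbb Z}b_jz^j .
\]
Then $p_m=1$, $p_j=O(\varepsilon)$ for $0\leq j<m$, and $p_j=0$ for $j<0$. The $b_j$ converge to the Laurent coefficients of $z^mf_0$ at $P_i$.

Put $\lambda=\prod(-\overline{\zeta_l})^{-1}$, so that $|\lambda|=\varepsilon^{-m}$. The antilinear operation $H(z)\mapsto\lambda z^m\overline{H(\varepsilon^2/\overline z)}$ fixes $p$. It also fixes $fp$, because $f$ is real. Comparing coefficients gives
\begin{equation}\label{coeff}
b_j+2ic\,p_j=\lambda\,\varepsilon^{2(m-j)}\,\overline{b_{m-j}}=O(\varepsilon^{m-2j}).
\end{equation}
We draw four conclusions.
\begin{enumerate}
\item Taking $j<0$ shows that the pole of $f_0$ at $P_i$ has order at most $m_i$.
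\item Taking $j<m/2$ shows that this order is at most $\lfloor m_i/2\rfloor$ if $c_\nu\varepsilon_i\to0$.
\item Taking $j=m$ shows that $c_\nu=O(\varepsilon_i^{-m_i})$. For $i=1$ this gives $c_\nu=O(\nu^k)$. Hence (2) applies for all $i\geq2$.
\item If $m_i=0$, taking $j=0$ gives $c_\nu=-\operatorname{Im}b_0$. So $c_\nu$ converges, and $f_0+i\lim c_\nu$ is real at $P_i$.
\end{enumerate}

We use the fact that general points, with given multiplicities, impose the largest possible number of conditions on holomorphic forms. This follows from the non-vanishing of Wronskians. When $Y(\C)$ is connected it also holds for general conjugate pairs, by Zariski density.

\emph{Case 1: $c_\nu$ has a bounded subsequence.} We may then take $c_\nu=0$ and regard $f_0$ as a real function on $Y$. Put $d=\sum\lfloor m_i/2\rfloor$. By (2), $f_0$ lies in the real vector space
\[
H^0\Big(Y,\sum\lfloor m_i/2\rfloor(P_i+\overline{P_i})\Big).
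\]
The points are general and this space contains a function that is not locally constant. So the divisor is non-special, and the space has dimension $2d+1-g+s$.

Let $u$ be the number of $i$ with $m_i=0$. By (4), $f_0$ is real at these $u$ further general points. Each of these conditions lowers the dimension by one, until only the real constants remain. Hence $2d+1-g+s-u\geq2$. Since $2d+s-u=|\underline m|+e(\underline m)$, this is \eqref{dist}.

\emph{Case 2: $|c_\nu|\to\infty$.} Then $a=0$, and all $m_i$ are positive by (4). By (1) and (3), the poles of $f_0$ on $Y'$ are bounded by $m_1P_1+\sum_{i\geq2}\lfloor m_i/2\rfloor P_i$. The points are general, so this divisor has degree at least $h+1$. Since $m_i\geq\lfloor m_i/2\rfloor+1$, we get $|\underline m|\geq h+s=(g+1+s)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{totreal}]
For $|\underline m|=k$, the largest value of $e(\underline m)$ is $\min(k/2,s)$ if $k$ is even, and $\min((k-1)/2,s-1)$ if $k$ is odd. So some $\underline m$ with $|\underline m|=k$ satisfies \eqref{dist} if and only if $\lfloor3k/2\rfloor\geq g+1$ and $2\lfloor k/2\rfloor+s\geq g+1$. This is equivalent to
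\[
k\geq k_1=\max\big\{\lceil(2g+2)/3\rceil,\ 2\lceil(g+1-s)/2\rceil\big\}.
\]
Propositions \ref{upper} and \ref{lower} now give $\tau(g,s,1)=k_1$.

Let $a=0$, so that $g+1=2h+s$. By Gabard's theorem \cite{Ga}, every curve of this type has a covering of degree at most $h+s$ all of whose real fibres are totally real. Together with the two propositions this gives $\tau(g,s,0)=\min(k_1,h+s)$.

If $s\geq h$, then $2h\leq(2g+2)/3$, so $k_1=\lceil(2g+2)/3\rceil$. If $s\leq h$, then $h+s\leq(2g+2)/3\leq k_1$. In both cases we obtain the stated formula.
\end{proof}

\end{document}
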